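\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper, margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}, ref=(\alph*), leftmargin=*}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{openproblem}{Open problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Im}{\operatorname{Im}}

\title[Selection rules and the geodesic flow]{Selection rules for eigenfunction triple products and the geodesic flow}
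\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A selection rule on a closed Riemannian manifold assigns to the elements of a Laplace eigenbasis degrees which are subadditive under multiplication. We prove a Noether-type theorem: if a positive proportion of the degrees are at least proportional to the frequencies, then either the geodesic flow has a nonconstant Lipschitz first integral, or the manifold has nonnegative sectional curvature and zero topological entropy. We then prove that the geodesic flow is never ergodic when the Laplacian preserves the polynomials of each degree in some embedding. This solves a problem of Greilhuber and Speciel for a class containing every example we know of a manifold whose eigenfunctions span an algebra; the general case remains open. We also deduce nonnegative curvature and rational ellipticity from the vanishing of triple products alone, and we give an eigenfunction algebra on a four-manifold which has no locally homogeneous metric.
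\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\geq2$. Fix a real orthonormal basis $(\phi_j)_{j\geq0}$ of $L^2(M)$ with $\Delta\phi_j=\mu_j^2\phi_j$ and $0=\mu_0<\mu_1\leq\mu_2\leq\cdots$, and write
\[
    c_{jk\ell}=\int_M\phi_j\phi_k\phi_\ell\,d\mathrm{vol}_g
\]
for the triple product constants. Let $\A=\A(M,g)$ be the space of finite sums of eigenfunctions. Lin, Mendes, and Radeschi \cite[Question 3]{LMR} and Schildkraut and Speciel \cite{SS} asked for which manifolds $\A$ is an algebra. Greilhuber and Speciel \cite{GS} showed that such manifolds need not be locally homogeneous, and asked whether their geodesic flows can be ergodic \cite[Open problem 3]{GS}.

On a homogeneous space, triple products vanish because of a symmetry, and the same symmetry produces conserved quantities. In this paper we go directly from the vanishing to the conserved quantities, with no group in between.

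\subsection{Results}
A \emph{selection rule} is a sequence of real numbers $d_j\geq0$, with $d_0=0$, such that
\[
    c_{jk\ell}=0\qquad\text{whenever}\qquad d_\ell>d_j+d_k.
\]
The model is the degree of a spherical harmonic. We call the rule \emph{linear} if, for some $c>0$, the set $\{j:d_j\geq c\mu_j\}$ has positive upper density. Our first result holds on every closed manifold and does not assume that $\A$ is an algebra.

\begin{maintheorem}\label{thm:noether}
If some eigenbasis of $(M,g)$ admits a linear selection rule, then at least one of the following holds.
\begin{enumerate}
    \item The geodesic flow on $S^*M$ has a nonconstant Lipschitz first integral.
    \item Every exponential map $\exp_x\colon T_xM\to M$ is $1$-Lipschitz. In particular, $g$ has nonnegative sectional curvature and its geodesic flow has zero topological entropy.
\end{enumerate}
\end{maintheorem}

\noindent Both alternatives fail if the flow is ergodic with positive entropy, for instance if it is Anosov. On such manifolds, Theorem~\ref{thm:noether} is a nonvanishing theorem for triple products. Starting from finitely many eigenfunctions which embed $M$, and repeatedly multiplying and taking components, one reaches almost every $\phi_j$ with only $o(\mu_j)$ factors; see Section~\ref{sec:background}. On a sphere or a flat torus, the number of factors needed is comparable to $\mu_j$.

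For a vector space $V$ of functions, let $V^k$ be the span of the products of $k$ elements of $V$. We call $(M,g)$ \emph{polynomial} if there is a finite-dimensional space $V$ of smooth real functions, containing the constants and separating points, such that
\[
    \Delta V\subset V\qquad\text{and}\qquad\Delta V^2\subset V^2.
\]
This condition involves only finitely many products. It holds for compact homogeneous spaces, for their free quotients by finite groups of isometries, and for the metrics on $\mathbb S^7$ constructed in \cite{GS}.

\begin{maintheorem}\label{thm:ergodic}
If $(M,g)$ is polynomial, then $\A$ is an algebra and the geodesic flow on $S^*M$ is not ergodic.
\end{maintheorem}

\noindent The same methods read curvature and topology off the set of nonzero triple products.

\begin{maintheorem}\label{thm:curvature}
Fix an eigenbasis of $(M,g)$.
\begin{enumerate}
    \item If there is $R\geq 0$ such that $c_{jk\ell}=0$ whenever $\mu_\ell>\mu_j+\mu_k+R$, then $g$ has nonnegative sectional curvature.
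    \item If for each $j$ there is $R_j$ such that $c_{jk\ell}=0$ whenever $|\mu_k-\mu_\ell|>R_j$, then the geodesic flow has zero topological entropy and $\pi_1(M)$ has polynomial growth of degree at most $n$. If moreover $M$ is simply connected, then it is rationally elliptic.
\end{enumerate}
\end{maintheorem}

\noindent These hypotheses do not force homogeneity, even topologically.

\begin{maintheorem}\label{thm:example}
The manifold $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, which admits no locally homogeneous metric, carries a polynomial metric satisfying the hypothesis of Theorem~\ref{thm:curvature}\textup{(b)}.
\end{maintheorem}

The proofs rest on the operator $D$ defined by $D\phi_j=d_j\phi_j$. It commutes with $\Delta$, and the selection rule bounds its commutators with eigenfunctions. Although $D$ need not be pseudodifferential, it has a weak semiclassical symbol $p$, which we show is a Lipschitz first integral. If $p$ depends only on $|\xi|$, then eigenfunctions are band-limited along geodesics, with a sharp constant, and this makes the exponential maps $1$-Lipschitz. For polynomial manifolds, we then compare a count of monomials with a phase space volume to produce a multiple eigenvalue of the geodesic flow.

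\subsection{Open problems}
We do not solve \cite[Open problem 3]{GS} in full. As explained below, $\A$ is an algebra exactly when there is a selection rule with $d_j\to\infty$, and our arguments say nothing about rules which grow sublinearly. Two steps remain.

\begin{openproblem}
\emph{If $\A$ is an algebra, is there a linear selection rule with $d_j\to\infty$?} By Theorem~\ref{thm:noether}, this would exclude all ergodic flows of positive entropy.
\end{openproblem}

\begin{openproblem}
\emph{If such a rule exists, is $(M,g)$ polynomial?} By Theorem~\ref{thm:ergodic}, positive answers to both questions would settle Open problems 1 and 3 of \cite{GS}.
\end{openproblem}

\subsection{Structure}
Section~\ref{sec:background} discusses earlier work and states the results in more detail. Section~\ref{sec:symbol} constructs the symbol $p$. Section~\ref{sec:exp} studies the exponential map and proves Theorems~\ref{thm:noether} and~\ref{thm:curvature}. Theorem~\ref{thm:ergodic} is proved in Section~\ref{sec:polynomial}, and the examples are treated in Section~\ref{sec:examples}.

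\section{Background and technical statements}\label{sec:background}

On any closed manifold, most of the mass of the triple products lies where the three frequencies satisfy the triangle inequality, as shown by Wyman \cite{Wyman}. Exact vanishing is much rarer. On hyperbolic surfaces, for instance, infinitely many of the $c_{jj\ell}$ are nonzero for fixed $j\geq 1$, by representation theory \cite{Reznikov}. The closest earlier result is \cite[Proposition 5.2]{GS}: if multiplication by each $\phi_j$ sends every $\phi_k$ into a bounded number of eigenspaces, then the closures of geodesic orbits are tori. We take from \cite{GS} the idea of converting information on triple products into information on eigenfunctions along geodesics. We do not assume any bound on the number of terms in a product.

Every eigenbasis has a natural selection rule. Choose $L$ so that $f=(\phi_1,\dots,\phi_L)$ embeds $M$ in $\R^L$; this is possible because $\A$ is dense in $C^1(M)$. Set $S_1=\{0,\dots,L\}$ and
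\[
    S_m=\{\ell: c_{jk\ell}\neq0\text{ for some }j\in S_a,\ k\in S_b\text{ with }a+b=m\}.
\]
Polynomials of degree at most $m$ in $f$ lie in the closed span of $\{\phi_\ell:\ell\in S_m\}$, so by density every index lies in some $S_m$. The \emph{word length} $d_\ell=\min\{m:\ell\in S_m\}$, for $\ell\geq1$, is a selection rule. If $\A$ is an algebra, then each $S_m$ is finite and $d_\ell\to\infty$. Conversely, a selection rule tending to infinity makes $\A$ an algebra. When both alternatives of Theorem~\ref{thm:noether} fail, the word length is $o(\mu_j)$ along a set of density one.

We now fix notation. Put $\Lambda=\sqrt\Delta$. Let $X=\{|\xi|,\cdot\,\}$ be the generator of the geodesic flow $G_t$, let $\nu$ be the Liouville probability measure on $S^*M$, and let $\gamma_\xi$ be the geodesic with initial data $\xi\in S^*M$. Functions on $M$ or $S^*M$ are viewed as functions on $T^*M\setminus0$, homogeneous of degree zero. Integrals over $T^*M$ use the symplectic volume. Given a selection rule, $F_a$ denotes the space of finite complex linear combinations of those $\phi_j$ with $d_j\leq a$.

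Let $\mathcal C$ be the class of semiclassical pseudodifferential operators of order zero with compact microsupport in $T^*M\setminus0$. A function $p$ is a \emph{symbol} of the rule if, along some sequence $h\to0$,
\begin{equation}\label{eq:symbol}
    (2\pi h)^n\Tr(hDB)\longrightarrow\int_{T^*M}p\,b
\end{equation}
for every $B\in\mathcal C$, where $b$ is the principal symbol of $B$. This definition is modelled on the Szeg\H o limit theorem and the local Weyl law \cite{Guillemin}.

\begin{theorem}\label{thm:tech_symbol}
Every linear selection rule has a nonzero symbol. Any nonzero symbol $p$ is locally Lipschitz on $T^*M\setminus 0$ and invariant under $G_t$. If $p$ depends only on $|\xi|$, then after multiplying $g$ by a constant we have:
\begin{enumerate}
    \item $p\leq|\xi|$;
    \item $\|X^ku\|_\infty\leq a^k\|u\|_\infty$ for all $u\in F_a$ and $k\geq0$;
    \item $\exp_x$ is $1$-Lipschitz for every $x\in M$.
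\end{enumerate}
\end{theorem}

\noindent The polynomial condition is the analogue, for closed manifolds, of the setting in which Bakry, Orevkov, and Zani \cite{BOZ} study diffusion operators with polynomial eigenfunctions on domains.

\begin{theorem}\label{thm:tech_polynomial}
Let $(M,g)$ be polynomial. Then $\A$ is the algebra generated by $V$. Moreover, either the geodesic flow has a nonconstant Lipschitz first integral on $S^*M$, or $X$ has an eigenvalue of multiplicity at least $n$ on $L^2(S^*M,\nu)$.
\end{theorem}

\noindent This implies Theorem~\ref{thm:ergodic}. Indeed, if the flow is ergodic, then every eigenfunction of $X$ has constant modulus, and the ratio of two eigenfunctions with the same eigenvalue is invariant, so all eigenvalues are simple.

\begin{theorem}\label{thm:tech_band}
Under the hypothesis of Theorem~\ref{thm:curvature}\textup{(b)}, the maps $\exp_x$ are Lipschitz, uniformly in $x$.
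\end{theorem}

\noindent That hypothesis is the compactly supported version of the exponential decay which characterizes real-analytic metrics in \cite{GS}. The conclusions of Theorem~\ref{thm:curvature} are known under a different hypothesis, the existence of an entire Grauert tube, by work of Lempert and Sz\H oke \cite{LS} and of Chen \cite{Chen}. Our proofs do not use Grauert tubes.

\section{The symbol of a selection rule}\label{sec:symbol}

We use the following standard facts \cite[Chapter 14]{Zworski}. Let $B\in\mathcal C$ have principal symbol $b$.
\begin{itemize}[leftmargin=*]
    \item We have $(2\pi h)^n\Tr B\to\int b$ and $(2\pi h)^n\|B\|_{\mathrm{HS}}^2\to\int|b|^2$.
    \item If $B$ has microsupport in $\{r_1<|\xi|<r_2\}$, then $\|B\phi_j\|+\|B^*\phi_j\|\leq C_Nh^N(1+\mu_j)^{-N}$ whenever $h\mu_j\notin[r_1,r_2]$.
    \item The operator $i[\Lambda,B]$ lies in $\mathcal C$ and has symbol $Xb$. If $A\in\Psi^0_{\mathrm{cl}}(M)$ has principal symbol $\sigma$, then $ih^{-1}[A,B]$ lies in $\mathcal C$ and has symbol $\{\sigma,b\}$.
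    \item If $\chi\in C_c^\infty(0,\infty)$, then $\chi(h\Lambda)$ lies in $\mathcal C$ and has symbol $\chi(|\xi|)$.
\end{itemize}

Say that an operator $A$ has \emph{width} $a$ if $\langle A\phi_j,\phi_k\rangle=0$ whenever $|d_j-d_k|>a$. Since $c_{jk\ell}$ is symmetric, multiplication by $u\in F_a$ has width $a$. If $A\in\Psi^0_{\mathrm{cl}}(M)$ has width $a$ and symbol $\sigma$, then $i[\Lambda,A]\in\Psi^0_{\mathrm{cl}}(M)$ has width $a$ and symbol $X\sigma$.

\subsection{Existence}
We start with the operator form of Bernstein's inequality, which holds for any real sequence $(d_j)$.

\begin{lemma}\label{lem:bernstein}
If $A$ is bounded and has width $a$, then $\|[D,A]\|\leq a\|A\|$.
\end{lemma}

\begin{proof}
We may assume $a>0$. We use M.~Riesz's interpolation formula. For $|x|\leq a$, the Fourier series of a triangular wave gives
\[
    x=\frac{8a}{\pi^2}\sum_{m\geq0}\frac{(-1)^m}{(2m+1)^2}\sin\frac{(2m+1)\pi x}{2a}.
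\]
Thus $x=\sum\alpha_me^{it_mx}$ on $[-a,a]$, with $t_m\in\R$ and $\sum|\alpha_m|=a$. Comparing matrix entries shows that $[D,A]=\sum\alpha_me^{it_mD}Ae^{-it_mD}$.
\end{proof}

\begin{lemma}\label{lem:upper}
Every selection rule satisfies $\sum_{\mu_j\leq\lambda}d_j^2\leq C\lambda^{n+2}$ for $\lambda\geq1$.
\end{lemma}

\begin{proof}
Let $f=(\phi_1,\dots,\phi_L)$ be an embedding, and for $\eta\in\R^L$ let $S$ be multiplication by $\eta\cdot f$. By Lemma~\ref{lem:bernstein}, the map $t\mapsto e^{itD}Se^{-itD}$ is Lipschitz in norm with constant $C|\eta|$. These operators are self-adjoint, so the same is true of $t\mapsto e^{itD}e^{iS}e^{-itD}$. Applying this to the constant function, which $D$ annihilates, gives $\|De^{i\eta\cdot f}\|\leq C|\eta|$. Any $\chi\in C^\infty(M)$ has the form $H\circ f$ with $H\in C_c^\infty(\R^L)$, so Fourier inversion gives
\begin{equation}\label{eq:plane}
    \|D(\chi e^{i\eta\cdot f})\|\leq C_\chi(1+|\eta|).
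\end{equation}

Cover $M$ by finitely many charts whose coordinates $y$ are $n$ of the components of $f$, and take subordinate cutoffs $\chi$ with $\sum\chi^2=1$. If $\mu_j\leq\lambda$, then Plancherel's theorem gives
\[
    \sum_\chi\int_{\R^n}|\langle\phi_j,\chi e^{i\eta\cdot y}\rangle|^2d\eta\geq c,\qquad
    \sum_\chi\int_{\R^n}|\eta|^2|\langle\phi_j,\chi e^{i\eta\cdot y}\rangle|^2d\eta\leq C\lambda^2.
\]
For a suitable $C'$, the region $|\eta|\leq C'\lambda$ therefore contributes at least $c/2$ to the first expression. Multiplying by $d_j^2$, summing over $j$, and using \eqref{eq:plane}, we obtain
\[
    \frac c2\sum_{\mu_j\leq\lambda}d_j^2\leq\sum_\chi\int_{|\eta|\leq C'\lambda}\|D(\chi e^{i\eta\cdot y})\|^2d\eta\leq C\lambda^{n+2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:existence}
Every sequence $h\to0$ has a subsequence along which \eqref{eq:symbol} holds, with
\begin{equation}\label{eq:L2}
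    \int_{|\xi|\leq r}|p|^2\leq Cr^{n+2}\qquad\text{for all }r>0.
\end{equation}
The symbol is real and nonnegative. If the rule is linear, the sequence can be chosen so that $p\neq0$.
\end{proposition}

\begin{proof}
Suppose $B$ has microsupport in $\{|\xi|<r\}$. By Lemma~\ref{lem:upper}, the $d_j$ grow polynomially, so the terms with $h\mu_j>r$ contribute $O(h^\infty)$ to the trace. The Cauchy--Schwarz inequality gives
\[
    (2\pi h)^n|\Tr(hDB)|\leq(2\pi h)^n\Bigl(\sum_{h\mu_j\leq r}h^2d_j^2\Bigr)^{1/2}\|B\|_{\mathrm{HS}}+o(1)\leq Cr^{n/2+1}\|b\|_{L^2}+o(1).
\]
A diagonal argument and the Riesz representation theorem give \eqref{eq:symbol} and \eqref{eq:L2}. Taking $B=B_0B_0^*$ shows that $p\geq0$.

If the rule is linear, then by Weyl's law there are $c>0$ and a sequence $h\to0$ for which at least $ch^{-n}$ indices satisfy $c\leq h\mu_j\leq1$ and $hd_j\geq c$. Take $B=\chi(h\Lambda)$ with $\chi\geq0$ equal to $1$ on $[c,1]$. The left side of \eqref{eq:symbol} is then bounded below, so $p\neq0$.
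\end{proof}

\subsection{Regularity}
The next proposition is the classical limit of Lemma~\ref{lem:bernstein}.

\begin{proposition}\label{prop:bracket}
Let $p$ be a symbol of a selection rule. Then $Xp=0$ as a distribution. If $A\in\Psi^0_{\mathrm{cl}}(M)$ has width $a$ and principal symbol $\sigma$, then $\{p,\sigma\}\in L^\infty$ and
\begin{equation}\label{eq:bracket}
    |\{p,\sigma\}|\leq a\|\sigma\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
The diagonal entries of $[\Lambda,B]$ vanish, so $\Tr(D[\Lambda,B])=0$. By \eqref{eq:symbol}, $\int p\,Xb=0$ for every test function $b$.

Next, let $\beta\in C_c^\infty(T^*M\setminus0)$ be real, and set $B_0=\Op_h(\beta)$ and $B=B_0B_0^*$. We have
\[
    \Tr(D[A,B])=\Tr([D,A]B),
\]
since both sides equal the absolutely convergent sum $\sum_{j,k}(d_k-d_j)\langle A\phi_j,\phi_k\rangle\langle B\phi_k,\phi_j\rangle$. After multiplication by $(2\pi h)^n$, the left side tends to $-i\int p\,\{\sigma,\beta^2\}$.

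To bound the right side, let $Q$ be the spectral projection onto $\Lambda>R$, with $R$ fixed. Then $B_0-QB_0=O(h^\infty)$ in Hilbert--Schmidt norm. Also $Q[D,A]Q=[D,QAQ]$ has norm at most $a\|QAQ\|$, by Lemma~\ref{lem:bernstein}. As $R\to\infty$, $\|QAQ\|$ tends to the essential norm of $A$, which is $\|\sigma\|_\infty$. Hence
\[
    \Bigl|\int p\,\{\sigma,\beta^2\}\Bigr|\leq a\|\sigma\|_\infty\int\beta^2.
\]
Letting $\beta^2$ range over the translates of a mollifier in canonical coordinates gives \eqref{eq:bracket}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech_symbol}, except for \textup{(c)}]
A nonzero symbol exists by Proposition~\ref{prop:existence}. The map $(f,Xf,|\xi|)$ is an embedding of $T^*M\setminus0$, so the Hamiltonian vector fields of its components span every tangent space. Each component of $f$ or $Xf$ is the symbol of an operator of finite width. By Proposition~\ref{prop:bracket}, the derivatives of $p$ along all these vector fields are bounded. Thus $p$ is locally Lipschitz, and it is invariant because $Xp=0$.

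Suppose now that $p=m(|\xi|)$. Then $\{p,\sigma\}=m'(|\xi|)X\sigma$ almost everywhere, and \eqref{eq:bracket} becomes
\begin{equation}\label{eq:radial}
    \|m'\|_\infty\|X\sigma\|_\infty\leq a\|\sigma\|_\infty.
\end{equation}
Taking $\sigma=\phi_1$ shows that $m$ is Lipschitz on $(0,\infty)$. By \eqref{eq:L2}, $m(r)\to0$ as $r\to0$. Since $p\neq0$, we have $0<\|m'\|_\infty<\infty$, and after scaling $g$ we may assume $\|m'\|_\infty=1$. This gives (a). For (b), apply \eqref{eq:radial} successively to the symbols $u,Xu,X^2u,\dots$, each of which belongs to an operator of width $a$.
\end{proof}

\section{The exponential map}\label{sec:exp}

\subsection{Band-limited functions}
The expansion in normal coordinates in the next proof is the one used in \cite[Sections 4 and 5]{GS}. Here we need the sharp size of the Fourier support.

\begin{lemma}\label{lem:fourier}
Let $u\in C^\infty(M)$ satisfy $\|X^ku\|_\infty\leq a^k\|u\|_\infty$ for all $k$.
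\begin{enumerate}
    \item For $\xi\in S^*M$, the function $u\circ\gamma_\xi$ extends to an entire function $z\mapsto u_z(\xi)$. It is jointly continuous in $(z,\xi)$, and $|u_z(\xi)|\leq e^{a|\Im z|}\|u\|_\infty$.
    \item For $x\in M$, the function $U=u\circ\exp_x$ on $T_xM\cong\R^n$ extends to an entire function. Its Fourier transform is supported in the closed ball of radius $a$, and $|dU|\leq a\|u\|_\infty$ on $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), set $u_z=\sum_k z^kX^ku/k!$. The bound follows by expanding at the real part of $z$.

For (b), Taylor expansion along rays gives $U=\sum_k P_k/k!$, where $P_k$ is a homogeneous polynomial with $|P_k(v)|\leq(a|v|)^k\|u\|_\infty$ on $\R^n$. By polarization, $|P_k(w)|\leq(2ea|w|)^k\|u\|_\infty$ on $\C^n$. So $U$ is entire of exponential type. It is bounded on $\R^n$, so $\widehat U$ has compact support by the Paley--Wiener theorem.

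Let $\psi$ be a Schwartz function with $\psi(0)=1$ and $\widehat\psi$ supported in the unit ball, and set $W(v)=U(v)\psi(\epsilon v)$. Then $\widehat W\in C_c^\infty(\R^n)$. By (a), the restriction of $W$ to any line through the origin has spectrum in $[-a-\epsilon,a+\epsilon]$. By the Fourier slice theorem, $\widehat W$ has integral zero over every hyperplane at distance greater than $a+\epsilon$ from the origin. Helgason's support theorem \cite[Chapter I, Theorem 2.6]{Helgason} now shows that $\widehat W$ is supported in the ball of radius $a+\epsilon$. Let $\epsilon\to0$. The bound on $dU$ is Bernstein's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech_symbol}\textup{(c)}]
Suppose that $\|d(\exp_x)_v\|>1$ for some $x$ and $v$. Regular points of $\exp_x$ are dense, since conjugate points are discrete along each ray. We may therefore assume that $\exp_x$ provides coordinates near $y=\exp_xv$. There is a covector $\xi\in T_y^*M$ with $0<|\xi|_g<1$ whose expression in these coordinates has Euclidean length greater than $1$. Let $\beta\neq0$ be a real test function supported so near $(y,\xi)$ that these inequalities hold on its support, and set $B_0=\Op_h(\beta)$.

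If $hd_j\leq1$, then by Theorem~\ref{thm:tech_symbol}(b) and Lemma~\ref{lem:fourier}, the Fourier transform of $\phi_j\circ\exp_x$ is supported in the ball of radius $1/h$. Hence $\|B_0\phi_j\|=O(h^\infty)\|\phi_j\|_\infty$, uniformly in such $j$. The indices with $h\mu_j>1$ are negligible, and the others have $\|\phi_j\|_\infty\leq Ch^{-n}$. It follows that $\sum_{hd_j\leq1}\|B_0\phi_j\|^2=O(h^\infty)$. Applying \eqref{eq:symbol} to $B_0^*B_0$, we find
\[
    \int p\,\beta^2=\lim\,(2\pi h)^n\sum_jhd_j\|B_0\phi_j\|^2\geq\lim\,(2\pi h)^n\sum_j\|B_0\phi_j\|^2=\int\beta^2.
\]
This is impossible, because $p\leq|\xi|<1$ on the support of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech_band}]
Apply Lemma~\ref{lem:bernstein} with $\Lambda$ in place of $D$. The $k$-fold commutator of $\Lambda$ with multiplication by $\phi_j$ has norm at most $R_j^k\|\phi_j\|_\infty$. The norm of an operator in $\Psi^0_{\mathrm{cl}}(M)$ bounds its symbol, so $\|X^k\phi_j\|_\infty\leq R_j^k\|\phi_j\|_\infty$. By Lemma~\ref{lem:fourier}, $f\circ\exp_x$ has differential bounded independently of $x$. The result follows because $f$ is an embedding.
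\end{proof}

\subsection{Curvature and topology}
Let $n_T(x,y)$ be the number of geodesics of length at most $T$ from $x$ to $y$. If the exponential maps are uniformly Lipschitz, then
\begin{equation}\label{eq:count}
    \int_Mn_T(x,y)\,dy=\int_{|v|\leq T}|\det d(\exp_x)_v|\,dv\leq CT^n.
\end{equation}
By Ma\~n\'e's formula \cite{Mane}, the topological entropy is the exponential growth rate of $\iint n_T$, so it vanishes. If the Lipschitz constant is $1$, then all sectional curvatures $K$ are nonnegative, because for orthonormal $v,w$,
\[
    |d(\exp_x)_{tv}w|^2=1-\tfrac13K(v,w)t^2+O(t^3).
\]

\begin{proof}[Proof of Theorem~\ref{thm:noether}]
Let $p$ be a nonzero symbol. If $p$ is nonconstant on some level set $\{|\xi|=r\}$, then $\xi\mapsto p(r\xi)$ is the required first integral on $S^*M$. Otherwise Theorem~\ref{thm:tech_symbol}(c) applies, and its conclusion is unchanged by scaling $g$.
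\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
For (a), set $d_j=\mu_j+R$ for $j\geq1$. This is a linear selection rule with symbol $|\xi|$, so Theorem~\ref{thm:tech_symbol}(c) applies.

For (b), Theorem~\ref{thm:tech_band} gives \eqref{eq:count}. The middle integral there bounds the volume of a ball of radius $T$ in the universal cover, which gives the claim on $\pi_1(M)$. If $M$ is simply connected, a theorem of Gromov \cite{Gromov} and Morse theory give a constant $C$ with
\[
    \sum_{i<k}b_i(\Omega M)\leq n_{Ck}(x,y)
\]
for every $y$ not conjugate to $x$; see \cite[Chapter 5]{Paternain}. Integrating in $y$ bounds the left side by $C'k^n$. For a manifold which is not rationally elliptic, these sums of rational Betti numbers grow exponentially \cite[Section 33]{FHT}.
\end{proof}

\section{Polynomial manifolds are not ergodic}\label{sec:polynomial}

In this section we prove Theorem~\ref{thm:tech_polynomial}. Let $(M,g)$ be polynomial, and let $1,v_1,\dots,v_N$ be a real basis of $V$. From now on $V^k$ denotes the complex span, and $V^0=\C$.

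\subsection{The degree}
The identity $2\langle\nabla u,\nabla w\rangle=u\Delta w+w\Delta u-\Delta(uw)$ shows that $\langle\nabla v_a,\nabla v_b\rangle\in V^2$. By the chain rule, $\Delta(P\circ v)=(\mathcal LP)\circ v$ for polynomials $P$ on $\C^N$, where
\[
    \mathcal L=\sum_{a,b}q_{ab}\,\partial_a\partial_b+\sum_al_a\,\partial_a,\qquad\deg q_{ab}\leq2,\quad\deg l_a\leq1.
\]
Hence each $V^k$ is invariant under $\Delta$. The union of the $V^k$ is dense by the Stone--Weierstrass theorem, and it is preserved by the projection onto each eigenspace. It therefore equals $\A$. In particular, $v$ is an embedding.

Choose an eigenbasis such that each $V^k$ is spanned by basis elements, and let $d_j$ be the least $k$ with $\phi_j\in V^k$. This is a selection rule with $F_k=V^k$. On polynomials of degree at most $k$, normed by the sum of the absolute values of their coefficients, $\mathcal L$ has norm $O(k^2)$. The restriction of $\Delta$ to $V^k$ is a quotient of this operator, so
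\begin{equation}\label{eq:linear}
    \mu_j\leq Cd_j.
\end{equation}
In particular the rule is linear, and $\dim V^k=O(k^n)$.

\emph{For the rest of this section, assume that there is no nonconstant Lipschitz first integral on $S^*M$.} We scale $g$ so that conclusions (a) and (b) of Theorem~\ref{thm:tech_symbol} hold. Lemma~\ref{lem:fourier} then applies to every $u\in V^k$ with $a=k$. Note that $(uw)_z=u_zw_z$ and $u_{t+z}=u_z\circ G_t$ for real $t$.

Since $\exp_x$ is onto and $u\circ\exp_x$ is entire for $u\in\A$, the algebra $\A$ is an integral domain. The Zariski closure $Z\subset\C^N$ of $v(M)$ is thus irreducible. Let $q$ be its degree, and let
\[
    \omega=(2\pi)^{-n}\vol\{|\xi|\leq1\}
\]
be the constant in Weyl's law.

\begin{lemma}\label{lem:volume}
The variety $Z$ has dimension $n$, and $q/n!\geq\omega$.
\end{lemma}

\begin{proof}
By Hilbert's theorem, $\dim V^k\sim qk^m/m!$ with $m=\dim Z$, and $m\leq n$ by \eqref{eq:linear}. Let $\omega'$ be any positive number with $\dim V^k\leq(\omega'+o(1))k^n$. The $i$th smallest of the $d_j$ is then at least $(1-o(1))(i/\omega')^{1/n}$. There are $(\omega+o(1))h^{-n}$ indices with $h\mu_j\leq1$, so
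\[
    \liminf_{h\to0}\,h^{n+1}\sum_{h\mu_j\leq1}d_j\geq\frac n{n+1}\,\omega\Bigl(\frac\omega{\omega'}\Bigr)^{1/n}.
\]
On the other hand, apply \eqref{eq:symbol} to $\chi(h\Lambda)$, where $0\leq\chi\leq1$ equals $1$ on $[\delta,1]$ and vanishes beyond $1+\delta$. By Lemma~\ref{lem:upper}, the indices with $h\mu_j\leq\delta$ contribute $O(\delta^{n+1})$ to the normalized sum. Letting $\delta\to0$, we find that along the sequence defining $p$,
\[
    \limsup\,h^{n+1}\sum_{h\mu_j\leq1}d_j\leq(2\pi)^{-n}\int_{|\xi|\leq1}p\leq\frac n{n+1}\,\omega.
\]
Hence $\omega'\geq\omega$, which proves both claims.
\end{proof}

\subsection{Two estimates}
Let $x_1,\dots,x_n\in V^1$ be the components of a generic linear projection $x\colon Z\to\C^n$. This map is finite of degree $q$. Choose $e_1,\dots,e_q\in\A$ which form a basis of the function field of $Z$ over $\C(x)$. The functions $e_ix^\alpha$ are then linearly independent.

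\begin{lemma}\label{lem:coefficients}
There is $C_0\geq1$ such that every $u=\sum_i\sum_{|\alpha|\leq k}a_{i\alpha}e_ix^\alpha$, with $k\geq1$, satisfies $\sum|a_{i\alpha}|\leq C_0^k\|u\|_\infty$.
\end{lemma}

\begin{proof}
We use Sadullaev's theorem \cite{Sadullaev}: if $K$ is a compact nonpluripolar subset of an irreducible affine variety $Z$, then the Siciak extremal function of $K$ is locally bounded on $Z$. That is, for each compact $K'\subset Z$ there is $C$ with $\sup_{K'}|P|\leq C^{\deg P}\sup_K|P|$ for all polynomials $P$. This applies to $K=v(M)$. Indeed, $K$ is Zariski dense, so it meets the regular locus of $Z$, and there it is an open subset of the $n$-dimensional manifold of real points.

Choose a closed polydisc in $\C^n$ near which $x$ has $q$ disjoint holomorphic sections $s_1,\dots,s_q$ and the matrix $(e_i\circ s_l)$ is invertible. Write $u=\sum e_iP_i(x)$. Sadullaev's theorem bounds each $u\circ s_l$ on the polydisc by $C^k\|u\|_\infty$. Cramer's rule gives a bound of the same form for each $P_i$, and the Cauchy estimates give one for its coefficients.
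\end{proof}

The second estimate bounds the dimension of a space of functions in terms of their growth along complexified geodesics.

\begin{lemma}\label{lem:dimension}
Let $\rho\colon S^*M\to(0,\infty)$ be continuous, and let $W_k\subset V^{3k}$ be subspaces. Suppose that for each $\epsilon>0$ there is $\delta>0$ such that, for all large $k$,
\[
    |u_{iy}(\xi)|\leq e^{(\rho(\xi)+\epsilon)ky}\|u\|_\infty\qquad(u\in W_k,\ \xi\in S^*M,\ 0\leq y\leq\delta).
\]
Then $\limsup k^{-n}\dim W_k\leq\omega\int\rho^n\,d\nu$.
\end{lemma}

\begin{proof}
Set $h=1/k$. By \eqref{eq:linear}, the elements of $W_k$ have frequencies $O(1/h)$, so $\|u\|_\infty\leq Ch^{-n}\|u\|$. We claim that they are uniformly microlocalized in
\[
    K=\{-r\xi:\xi\in S^*M,\ 0\leq r\leq\rho(\xi)\}.
\]
Fix $\xi_0\in S^*M$ and $r_0>r_1>\rho(\xi_0)$. Near the base point of $\xi_0$, take Fermi coordinates $(t,w)$ based on a hypersurface normal to $\xi_0$. Then $\xi_0=dt$, and the lines $w=\text{const}$ are unit-speed geodesics. Each $u\in W_k$ extends holomorphically in $t$, and
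\[
    |u(t+iy,w)|\leq e^{r_1y/h}\|u\|_\infty
\]
for small $t$, $w$ and $y\geq0$. Let $\chi(t,w)$ be a cutoff, and let $\widetilde\chi$ be an almost analytic extension in $t$, supported near $y=0$. For $r$ near $r_0$ and every $m$, Stokes' theorem gives
\[
    \Bigl|\int\chi u\,e^{irt/h}\,dt\Bigr|\leq2\iint_{y>0}|\bar\partial\widetilde\chi|\,|u|\,e^{-ry/h}\,dt\,dy\leq C_m\sup_{y>0}y^me^{-(r-r_1)y/h}\,\|u\|_\infty.
\]
This is $O(h^\infty)\|u\|$. The semiclassical Fourier transform of $\chi u$ is thus $O(h^\infty)\|u\|$ near the covector $-r_0\xi_0$, which proves the claim.

If $\beta\in C_c^\infty(T^*M)$ is real and equals $1$ near $K$, it follows that $\|u-\Op_h(\beta)u\|=O(h^\infty)\|u\|$ on $W_k$. Summing over an orthonormal basis of $W_k$ gives
\[
    (1-o(1))\dim W_k\leq\|\Op_h(\beta)\|_{\mathrm{HS}}^2=(2\pi h)^{-n}\Bigl(\int\beta^2+o(1)\Bigr).
\]
Now let $\beta$ decrease to the indicator function of $K$.
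\end{proof}

\subsection{Eigenfunctions of the flow}
Let $\Pi$ be the orthogonal projection of $L^2(S^*M,\nu)$ onto the kernel of $iX-1$. If $u\in V^1$, then $\|X^ku\|_\infty\leq\|u\|_\infty$ for all $k$, so the spectral measure of $u$ for the self-adjoint operator $iX$ is supported in $[-1,1]$. Since $u_{is}=e^{isX}u$, the spectral theorem gives
\begin{equation}\label{eq:atom}
    e^{-s}u_{is}\longrightarrow\Pi u\quad\text{in }L^2(S^*M,\nu)\text{ as }s\to\infty.
\end{equation}
The following proposition completes the proof of Theorem~\ref{thm:tech_polynomial}. The idea is that a coordinate annihilated by $\Pi$ would behave like a function of degree slightly less than one, and there would then be more monomials than phase space has room for.

\begin{proposition}
The projection $\Pi$ is injective on the span of $x_1,\dots,x_n$.
\end{proposition}

\begin{proof}
Suppose not. After a linear change of the $x_i$, we may assume that $\Pi x_1=0$ and that $\|x_i\|_\infty\leq1$ for every $i$. Then $|(x_i)_{is}|\leq e^s$ for $s\geq0$. Let $C_0$ be the constant of Lemma~\ref{lem:coefficients} for these coordinates, set $C_1=2\log C_0+1$, and fix
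\[
    A>3^n(C_1+2).
\]
By \eqref{eq:atom}, we can choose $s\geq2A$ so large that the closed set
\[
    E=\{\xi\in S^*M:|(x_1)_{is}(\xi)|\geq e^{s-A}\}
\]
has $\nu(E)<1/A$. Choose a continuous function $\chi\colon S^*M\to[0,1]$, equal to $1$ on $E$, with $\int\chi\,d\nu<1/A$.

Let $W_k$ be the span of the functions $e_ix^\alpha$ with
\[
    (1-A/s)\,\alpha_1+\alpha_2+\dots+\alpha_n\leq k.
\]
Such multi-indices have $|\alpha|\leq2k$, so $W_k\subset V^{3k}$ for large $k$. Counting them and using Lemma~\ref{lem:volume}, we obtain
\begin{equation}\label{eq:lower}
    \lim_{k\to\infty}k^{-n}\dim W_k=\frac{q}{n!\,(1-A/s)}\geq\omega\Bigl(1+\frac As\Bigr).
\end{equation}

We now bound this dimension from above. For $\alpha$ as above, $|(x^\alpha)_{is}|\leq e^{sk}$ outside $E$, while $|(x^\alpha)_{is}|\leq e^{s|\alpha|}\leq e^{sk+2Ak}$ everywhere. For large $k$ we also have $|(e_l)_{is}|\leq e^k$ for every $l$. So if $u\in W_k$ and $\|u\|_\infty\leq1$, then Lemma~\ref{lem:coefficients} gives
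\[
    \tfrac1k\log|u_{is}|\leq s+C_1+2A\chi\qquad\text{on }S^*M.
\]
Fix $\xi$. The function $z\mapsto\frac1k\log|u_z(\xi)|$ is subharmonic and bounded above on the strip $0\leq\Im z\leq s$, and it is nonpositive on the real axis. The Poisson formula for the strip gives, for $0<y<s$,
\[
    \tfrac1k\log|u_{iy}(\xi)|\leq\frac ys\int_\R\bigl(s+C_1+2A\chi(G_t\xi)\bigr)\kappa_y(t)\,dt,
\]
where
\[
    \kappa_y(t)=\frac{\sin(\pi y/s)}{2y\,\bigl(\cosh(\pi t/s)+\cos(\pi y/s)\bigr)}.
\]
Each $\kappa_y$ is a probability density, and $\kappa_y$ converges in $L^1(\R)$ to a probability density $\kappa_0$ as $y\to0$. Lemma~\ref{lem:dimension} therefore applies with
\[
    \rho(\xi)=1+\frac1s\Bigl(C_1+2A\int_\R\chi(G_t\xi)\kappa_0(t)\,dt\Bigr).
\]
We have $1\leq\rho\leq3$, so $\rho^n\leq1+3^n(\rho-1)$. Since $\nu$ is invariant, $\int(\rho-1)\,d\nu\leq(C_1+2)/s$. Hence
\[
    \lim_{k\to\infty}k^{-n}\dim W_k\leq\omega\Bigl(1+\frac{3^n(C_1+2)}s\Bigr).
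\]
By the choice of $A$, this contradicts \eqref{eq:lower}.
\end{proof}

\section{Examples}\label{sec:examples}

We use the following criterion. Suppose that $\R=F_0\subset F_1\subset\cdots$ are finite-dimensional $\Delta$-invariant spaces of real functions whose union separates points, that $F_jF_k\subset F_{j+k}$, and that the graded algebra $\bigoplus F_k$ is finitely generated. Then $F_{mk}=(F_m)^k$ for some $m$ and all $k$, so $(M,g)$ is polynomial with $V=F_m$.

Let $M=\Gamma\backslash G/H$, where $G$ is compact, $G/H$ has an invariant metric, and $\Gamma\subset G$ is finite and acts freely. Let $W$ be spanned by the constants and the matrix coefficients of a faithful real representation of $G$. The $H$-invariant part of $W^k$ is a sum of isotypic components of $C^\infty(G/H)$, so it is preserved by $\Delta$. Take $F_k$ to be the $(\Gamma\times H)$-invariant part of $W^k$. Finite generation follows from Hilbert's theorem on invariants, so $M$ is polynomial.

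The Laplacians on $\mathbb S^7$ constructed in \cite[Section 6]{GS} preserve the spherical harmonics of each degree. These metrics are therefore polynomial, with $V$ the space of affine functions on $\R^8$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $E_1,E_2,T$ be an orthonormal frame of Killing fields on the unit sphere $\mathbb S^3$, with $T$ generating the Hopf action. Let $Y$ generate the rotations of the unit sphere $\mathbb S^2$ about an axis, with period $2\pi$. Let $M$ be the quotient of $\mathbb S^3\times\mathbb S^2$ by the free circle action generated by $T+Y$. This is the nontrivial $\mathbb S^2$-bundle over $\mathbb S^2$, namely $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$.

The operator
\[
    P=-E_1^2-E_2^2+\Delta_{\mathbb S^2}=\Delta_{\mathbb S^3}+T^2+\Delta_{\mathbb S^2}
\]
commutes with $T+Y$, so it descends to $M$. The fields $E_1,E_2$ and an orthonormal frame of $\mathbb S^2$, together with $T+Y$, form a frame of unit volume on the product. It follows that the symbol of $P$ defines a metric $g$ on $M$, and that the volume measure of $g$ is a constant multiple of the pushforward of the product measure. Since $P$ is symmetric for this measure and annihilates constants, $P=\Delta_g$. This is the usual connection metric on the bundle.

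Let $F_k$ consist of the restrictions of the invariant polynomials of degree at most $k$ on $\R^4\times\R^3$. The operator $P$ preserves $F_k$, so the criterion above shows that $g$ is polynomial.

An eigenbasis is obtained from real and imaginary parts of products of two spherical harmonics, one of degree $k$ and $T$-weight $m$ on $\mathbb S^3$, and one of degree $l$ and $Y$-weight $-m$ on $\mathbb S^2$. Here $|m|\leq\min(k,l)$, and the eigenvalue is
\[
    \mu^2=k(k+2)-m^2+l(l+1)\geq\max(k,l)^2.
\]
Multiplication by a fixed basis element changes $k$, $l$ and $|m|$ by bounded amounts. It therefore changes $\mu^2$ by $O(1+\mu)$, and $\mu$ by $O(1)$, as required.

Finally, a locally homogeneous metric on a closed simply connected manifold is homogeneous \cite{Singer}. The closed simply connected homogeneous four-manifolds are diffeomorphic to $\mathbb S^4$, $\mathbb{CP}^2$ or $\mathbb S^2\times\mathbb S^2$ \cite{Ishihara}, and none of these has the intersection form of $M$.
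\end{proof}

The hypothesis of Theorem~\ref{thm:curvature}(b) does not imply that $g$ itself has nonnegative curvature. The Berger spheres have eigenvalues $k(k+2)+(t-1)m^2$, with $|m|\leq k$ and $t>0$, so they satisfy it by the computation just given. For small $t$, they have planes of negative curvature.

\end{document}
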